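# A tight convergence analysis for decentralized online stochastic non-convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a network of $n$ nodes needs to match centralized minibatch SGD on smooth non-convex problems. For stochastic gradient tracking (GT-DSGD), Xin, Khan and Kar bounded this transient time by $O(n^3(1-\lambda)^{-6})$, where $1-\lambda$ is the spectral gap. We show that it is $\Theta(n\mathcal H^2)$ for every doubly stochastic weight matrix with a positive gap, where $\mathcal H$ is an explicit function of the matrix. Neither symmetry nor diagonalizability is needed. We then determine, up to universal constants, the worst-case number of rounds that the best randomized algorithm needs, for all network sizes, spectral gaps and noise levels. The answer contains a logarithmic factor that is absent from the known lower bound, so that bound cannot be attained in general. For $\lambda\ge1/2$, the best possible transient time is $\Theta(n\tau^2\log^2(2n/\tau))$, where $\tau\asymp\min\{n,(1-\lambda)^{-1}\}$ for directed networks and $\tau\asymp\min\{n,(1-\lambda)^{-1/2}\}$ for undirected ones. A variant of GT-DSGD attains it.

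## I. Introduction

We study a network of $n\ge2$ nodes that jointly solve
$$\text{P1:}\qquad \min_{\mathbf x\in\mathbb R^p}F(\mathbf x):=\frac1n\sum_{i=1}^nf_i(\mathbf x).$$
Node $i$ observes only noisy gradients of its smooth, possibly non-convex function $f_i$. Information moves along a directed graph with a doubly stochastic weight matrix $W$ of spectral gap $1-\lambda$. Centralized minibatch SGD reduces the mean-squared gradient to $O(1/\sqrt{nK})$ in $K$ iterations. The *transient time* of a decentralized method is the horizon beyond which it does the same.

For GT-DSGD [2], Xin, Khan and Kar [1] proved a transient time of $O(n^3(1-\lambda)^{-6})$. For symmetric $W$ with spectrum bounded away from $-1$, the analysis of a close variant in [3] gives $\tilde O(n^3(1-\lambda)^{-2})$. For symmetric positive semidefinite $W$, reference [4] gives $O(n^3(1-\lambda)^{-2}+n(1-\lambda)^{-8/3})$. Bounds that use the whole spectrum were recently obtained for decentralized SGD [6], and for gradient tracking with strongly convex functions and diagonalizable $W$ [5]. The latter work also proves lower bounds on particular symmetric families.

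A second line of work allows arbitrary algorithms. In the notation of Section II, the standard lower bound [7], [8] for reaching gradient norm $\epsilon$ is
$$\Omega\left(\frac{L\Delta\nu^2}{n\epsilon^4}+\frac{L\Delta}{\epsilon^2\sqrt{1-\lambda}}\right)\tag{1}$$
rounds, for zero-respecting algorithms and $\lambda\le\cos(\pi/n)$. On undirected networks, methods with minibatches and repeated gossip match (1) up to logarithmic factors [7]–[10]. Column-stochastic weights are treated in [11]. Reference [12] gives bounds in terms of graph distances. They are tight up to $\log n$ for identical local functions, and tight when only $F$, rather than each $f_i$, is assumed smooth.

**Main contributions.**

*(1) GT-DSGD over a given network.* We sharpen the main theorem of [1] to a bound that is tight for each individual $W$. As a consequence, one scalar $\mathcal H(W)$ determines the transient time; see Section III-A.

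*(2) Optimal round complexity.* We close the logarithmic gap around (1) and also settle the directed case. The lower bound applies to all randomized algorithms, and the upper bound needs no restriction on data heterogeneity; see Section III-B.

*(3) Convergence analysis.* As in [5], we write the consensus error as a convolution. We show that the energy of its kernel controls not only the noise, but also the admissible step-size and the effect of initialization. The optimal algorithm combines the minibatches and accelerated gossip of [7], [9], [15] with a local averaging step built from Hall's theorem. The lower bound builds on zero-chains [13], Bernoulli oracles [14], the splitting of a chain between distant nodes [7], [15], and the first-passage viewpoint of [12]. We apply these ideas to a new chain function on subdivided expanders. Expanders with gadgets on their edges were used for time-varying convex problems in [17].

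**Road map and notation.** Section II gives the setting, Section III the results, and Section IV examples. Sections V and VI analyze GT-DSGD. Sections VII and VIII establish the round complexity, and Section IX concludes.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm of an $n\times n$ matrix, $\mathbf e_i$ for a standard basis vector, and $J=\frac1n\mathbf 1\mathbf 1^\top$. An $n\times n$ matrix $M$ acts on $\mathbb R^{np}$ as $M\otimes I_p$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants.

## II. Assumptions and the GT-DSGD algorithm

**Assumption 1 (Objective functions).** Every $\nabla f_i$ is $L$-Lipschitz, and $F(\mathbf 0)-\inf F\le\Delta$.

**Assumption 2 (Network model).** $W=(w_{ij})$ is nonnegative and doubly stochastic, and $\|W-J\|\le\lambda<1$. There is an edge $j\to i$ exactly when $w_{ij}>0$.

The graph is then strongly connected. We denote by $\operatorname{dist}(j,i)$ the length of a shortest path from $j$ to $i$.

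**Assumption 3 (Oracle model).** A call by node $i$ at $\mathbf x$ returns $\mathbf g_i(\mathbf x,\xi)$, where the samples $\xi$ of different calls are independent. Given the past, this vector has mean $\nabla f_i(\mathbf x)$ and variance at most $\nu_i^2$.

Put $\nu_a^2=\frac1n\sum_i\nu_i^2$. Let $\mathcal C(L,\Delta,\nu,\zeta)$ be the class of instances, of any dimension, that satisfy Assumptions 1 and 3 with
$$\max_i\nu_i\le\nu,\qquad \frac1n\sum_i\|\nabla f_i(\mathbf 0)-\nabla F(\mathbf 0)\|^2\le\zeta^2.$$

**Algorithm.** Let $\mathbf x_k,\mathbf y_k,\mathbf g_k,\nabla\mathbf f_k\in\mathbb R^{np}$ stack the local states $\mathbf x_k^i$, the trackers, and the stochastic and exact gradients at the local states. Starting from $\mathbf x_0=\mathbf y_0=\mathbf g_{-1}=\mathbf 0$, GT-DSGD iterates
$$\mathbf y_{k+1}=W(\mathbf y_k+\mathbf g_k-\mathbf g_{k-1}),\qquad \mathbf x_{k+1}=W(\mathbf x_k-\alpha\mathbf y_{k+1}).\tag{2}$$
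We use the performance measure of [1],
$$E_K:=\frac1{nK}\sum_{i=1}^n\sum_{k=0}^{K-1}\mathbb E\|\nabla F(\mathbf x_k^i)\|^2.$$

## III. Main results

### A. GT-DSGD over a given network

Let $A=W-J$. Define $P_t=tA^{t+1}$ for $t\ge0$ and $H_t=P_t-P_{t-1}$ for $t\ge1$. With all sums taken over $t\ge1$, set
$$\mathcal H=1+\sum_t\|H_t\|_F^2,\qquad \mathcal P=\max_{\|\mathbf v\|=1}\sum_t\|P_t\mathbf v\|^2,$$
$$m_0=\sum_t\|H_t\|,\qquad m_1=\sum_tt\|H_t\|,\qquad\Gamma=\max\{1,m_0,\sqrt{m_1}\}.$$

**Theorem 1.** *Let Assumptions 1–3 hold and let $0<\alpha\le1/(4L\Gamma)$. For all $K\ge1$,*
$$E_K\le\underbrace{\frac{4\Delta}{\alpha K}+\frac{3\alpha L\nu_a^2}{n}}_{\text{centralized terms}}+\underbrace{\frac{22\alpha^2L^2}{n}\sum_{t\ge1}\Big(\sum_{i=1}^n\nu_i^2\|H_t\mathbf e_i\|^2+\frac{\|P_t\nabla\mathbf f_0\|^2}{K}\Big)}_{\text{network terms}}.$$
*On $\mathcal C(L,\Delta,\nu,\zeta)$, the network terms are at most $22\alpha^2L^2(\nu^2\mathcal H/n+\zeta^2\mathcal P/K)$.*

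Theorem 1 is proved in Section V.

**Remark 1 (Comparison with [1]).** The estimate $\|P_t\|\le t\lambda^{t+1}$ gives
$$\sum_t\|H_t\|^2\le4\sum_t\|P_t\|^2\le\frac{8\lambda^4}{(1-\lambda^2)^3},\qquad\Gamma\lesssim1+\frac{\lambda^2}{(1-\lambda)^2}.$$
Hence Theorem 1 contains [1, Theorem 1], up to universal constants in the bound and in the step-size range.

Let $\mathcal E(\alpha,K)$ be the supremum of $E_K$ over $\mathcal C(L,\Delta,\nu,\zeta)$. To define the transient time, normalize $L=\Delta=\nu=\zeta=1$ and fix any $C\ge8$. Let $K_{\rm tr}(W)$ be the least integer $K_0\ge n$ such that, for every $K\ge K_0$, some $\alpha>0$ gives $\mathcal E(\alpha,K)\le C/\sqrt{nK}$. This definition allows every constant step-size. The restriction $K_0\ge n$ reflects that centralized SGD itself needs $K\gtrsim n$.

**Theorem 2.** *The following statements hold for every $W$ that satisfies Assumption 2.*

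*(a) If $0<\alpha\le1/(4L\Gamma)$ and $K\ge4/(\alpha L)$, then*
$$\mathcal E(\alpha,K)\asymp\frac{\Delta}{\alpha K}+\frac{\alpha L\nu^2}{n}+\frac{\alpha^2L^2\nu^2\mathcal H}{n}+\frac{\alpha^2L^2\zeta^2\mathcal P}{K}.$$

*(b) There is $c>0$, depending only on $C$, such that*
$$c\,n\mathcal H^2\le K_{\rm tr}(W)\le\lceil 56^2\,n\mathcal H^2\rceil.$$

Theorem 2 is proved in Section VI.

### B. Optimal round complexity

We now allow any algorithm. In one *round*, every node makes one oracle call and then sends an arbitrary message along each outgoing edge. After the last round, node $i$ outputs a point $\hat{\mathbf x}_i$. Queries, messages and outputs are measurable functions of the node's history and of a shared random seed. The nodes know $W$ and the parameters.

Fix $n$ and $\lambda$. The *directed class* ($\beta=1$) consists of all $W$ in Assumption 2. The *undirected class* ($\beta=2$) consists of the symmetric ones. Let $K^*(\epsilon)$ be the least $K$ such that, for each $W$ in the class, some $K$-round algorithm guarantees
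$$\frac1n\sum_i\mathbb E\|\nabla F(\hat{\mathbf x}_i)\|^2\le\epsilon^2\quad\text{on all of }\mathcal C(L,\Delta,\nu,\infty).\tag{3}$$
Define
$$\tau=\min\big\{n,\lceil(1-\lambda)^{-1/\beta}\rceil\big\},\qquad\Lambda=\log(e/\lambda).$$
Note that $\Lambda\asymp1$ for $\lambda\ge1/2$.

**Theorem 3.** *There is a universal $c_0>0$ such that, for both classes and all $n\ge2$, $\lambda\in(0,1)$, $\nu\ge0$ and $0<\epsilon^2\le c_0L\Delta$,*
$$K^*(\epsilon)\asymp\underbrace{\frac{L\Delta}{\epsilon^2}\Big(1+\frac{\nu^2}{n\epsilon^2}\Big)}_{\text{centralized terms}}+\underbrace{\frac{\tau}{\Lambda}\Big[\frac{L\Delta}{\epsilon^2}\log\Big(2+\frac{\nu}{\tau\epsilon}\Big)+\log\frac{2n}{\tau}\Big]}_{\text{network terms}}.$$

**Corollary 1.** *Let $\lambda\ge1/2$, $L=\Delta=\nu=1$ and $\epsilon^2\le c_0$. Then $K^*(\epsilon)$ is of the centralized order $1/(n\epsilon^4)$ if and only if that number is $\Omega(n\tau^2\log^2(2n/\tau))$. Thus the optimal transient time is $\Theta(n\tau^2\log^2(2n/\tau))$.*

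Theorem 3 and Corollary 1 are proved in Sections VII and VIII.

**Remark 2 (The logarithm is necessary).** Take $\lambda=1/2$ and $\nu^2=n\epsilon^2$. Then (1) is of order $L\Delta/\epsilon^2$, whereas the true complexity is $(L\Delta/\epsilon^2)\log n$. The hard instance in this regime has identical local functions. On the other hand, when $\nu\lesssim\tau\epsilon$, no logarithm multiplies $L\Delta/\epsilon^2$. This improves on the $O(\tau\log n)$ gossip rounds per iteration used, for example, in [10].

**Remark 3 (Directed networks).** When $n\ge(1-\lambda)^{-1}$, the factor $(1-\lambda)^{-1}$ cannot be accelerated to its square root on directed networks, even though the weights are doubly stochastic.

## IV. Examples

Suppose that $W$ is normal, with eigenvalues $1,\mu_2,\dots,\mu_n$. Expand $|t\mu^{t+1}-(t-1)\mu^t|^2$ and use $\sum_tt^2r^{t+1}=r^2(1+r)/(1-r)^3$ and $\sum_tt(t-1)r^t=2r^2/(1-r)^3$ with $r=|\mu|^2$. This gives
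$$\mathcal H=1+2\sum_{j=2}^n\frac{|\mu_j|^4\,|1-\mu_j|^2}{(1-|\mu_j|^2)^3}.$$
An analogous modal sum appears in the strongly convex analysis of [5].

For symmetric positive semidefinite $W$, we obtain $\mathcal H\le1+2n/(1-\lambda)$. The term $n(1-\lambda)^{-8/3}$ of [4] is therefore unnecessary. The gain is larger on standard graphs. The table lists orders of magnitude for $W=(I+M)/2$, where $M$ is the simple random walk.

| Graph | $(1-\lambda)^{-1}$ | $\mathcal H$ | Earlier upper bound | $K_{\rm tr}(W)$ |
|---|---|---|---|---|
| Undirected ring | $n^2$ | $n^2$ | $n^7$ [4] | $n^5$ |
| Square torus | $n$ | $n\log n$ | $n^5$ [4] | $n^3\log^2n$ |
| Hypercube | $\log n$ | $n$ | $n^3\log^2n$ [4] | $n^3$ |
| Directed ring | $n^2$ | $n^4$ | $n^{15}$ [1] | $n^9$ |

Finally, let $\Pi$ be the permutation matrix of a perfect matching, and let $W=\lambda\Pi+(1-\lambda)J$ with $\lambda\ge1/2$. The eigenvalue $-\lambda$ has multiplicity $n/2$, so $K_{\rm tr}(W)=\Theta(n^3(1-\lambda)^{-6})$. For recursion (2), the transient time of [1] thus cannot be improved as a function of $n$ and $\lambda$ alone.

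## V. Convergence analysis: the upper bound for GT-DSGD

We prove Theorem 1 in a more general form, which is needed in Section VII.

**Proposition 1.** *Let Assumptions 1 and 3 hold. Let $W$ and $Q$ be real matrices with $WJ=JW=JQ=J$ and $\|W-J\|<1$. Run (2) with every $\mathbf g_k$ replaced by $Q\mathbf g_k$. Then the displayed bound of Theorem 1 holds with $P_tQ$ and $H_tQ$ in place of $P_t$ and $H_t$, including in the definition of $\Gamma$.*

In this section, $P_t$ and $H_t$ include the factor $Q$. A bar denotes the average over the nodes, and $\tilde{\mathbf x}_k=(I-J)\mathbf x_k$. Put $a=\alpha L$ and $\mathbf w_k=\mathbf g_k-\nabla\mathbf f_k$. The blocks $\mathbf w_k^i$ are centered and pairwise uncorrelated, and all iterates are square-integrable by induction.

For a random sequence, define the seminorm
$$|\mathbf z|_K=\Big(\frac1K\sum_{k=0}^{K-1}\mathbb E\|\mathbf z_k\|^2\Big)^{1/2}.$$
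Delaying a sequence and padding it with zeros does not increase this seminorm. Let
$$X=\frac{L}{\sqrt n}|\tilde{\mathbf x}|_K,\qquad D=|\overline{\nabla\mathbf f}|_K,\qquad R^2=\frac1n\sum_{t\ge1}\Big(\sum_i\nu_i^2\|H_t\mathbf e_i\|^2+\frac{\|P_t\nabla\mathbf f_0\|^2}{K}\Big).$$

### A. A descent inequality

The first lemma is the summed form of [1, Lemma 3].

**Lemma 1.** *If $a\le1/2$, then*
$$|\nabla F(\bar{\mathbf x})|_K^2+\frac12D^2\le\frac{2\Delta}{\alpha K}+\frac{a\nu_a^2}{n}+X^2.$$

*Proof.* Averaging (2) gives $\bar{\mathbf y}_{k+1}=\bar{\mathbf g}_k$, so $\bar{\mathbf x}_{k+1}=\bar{\mathbf x}_k-\alpha\bar{\mathbf g}_k$. By smoothness,
$$\mathbb EF(\bar{\mathbf x}_{k+1})\le\mathbb E\Big[F(\bar{\mathbf x}_k)-\alpha\langle\nabla F(\bar{\mathbf x}_k),\overline{\nabla\mathbf f}_k\rangle+\frac{\alpha a}{2}\Big(\|\overline{\nabla\mathbf f}_k\|^2+\frac{\nu_a^2}{n}\Big)\Big].$$
Use $2\langle\mathbf u,\mathbf v\rangle=\|\mathbf u\|^2+\|\mathbf v\|^2-\|\mathbf u-\mathbf v\|^2$ and $\|\nabla F(\bar{\mathbf x}_k)-\overline{\nabla\mathbf f}_k\|^2\le L^2\|\tilde{\mathbf x}_k\|^2/n$. Then sum over $k<K$ and divide by $\alpha K/2$. ∎

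### B. Bounding the consensus error

**Lemma 2.** *We have*
$$X\le aR+am_0X+a^2m_1D+a^2\sqrt{m_0m_1}\,\frac{\nu_a}{\sqrt n}.$$

*Proof.* With $\tilde{\mathbf y}_k=(I-J)\mathbf y_k$, the recursion gives
$$\tilde{\mathbf y}_{k+1}=A\tilde{\mathbf y}_k+AQ(\mathbf g_k-\mathbf g_{k-1}),\qquad\tilde{\mathbf x}_{k+1}=A\tilde{\mathbf x}_k-\alpha A\tilde{\mathbf y}_{k+1}.$$
Unrolling both relations and summing by parts yields
$$\tilde{\mathbf x}_k=-\alpha\sum_{s=0}^{k-1}P_{k-s}(\mathbf g_s-\mathbf g_{s-1})=-\alpha\sum_{t=1}^kH_t\mathbf g_{k-t}.\tag{4}$$
Let $\mathbf c_k$ stack the vectors $\nabla f_i(\bar{\mathbf x}_k)$, and put $\mathbf c_k=\mathbf c_0=\nabla\mathbf f_0$ for $k<0$. Since $\sum_{t\ge1}H_t=0$ and $\sum_{t>k}H_t=-P_k$,
$$-\frac{\tilde{\mathbf x}_k}{\alpha}=\Big[\sum_{t=1}^kH_t\mathbf w_{k-t}+P_k\nabla\mathbf f_0\Big]+\sum_{t=1}^kH_t(\nabla\mathbf f_{k-t}-\mathbf c_{k-t})+\sum_{t\ge1}H_t(\mathbf c_{k-t}-\mathbf c_k).$$
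The bracket has seminorm at most $\sqrt nR$, because the noise blocks are centered and uncorrelated. The second term has seminorm at most $m_0L|\tilde{\mathbf x}|_K=\sqrt n\,m_0X$.

For the third term, smoothness gives
$$\|\mathbf c_{k-t}-\mathbf c_k\|\le\sqrt n\,a\,\Big\|\sum_{s=\max\{k-t,0\}}^{k-1}(\overline{\nabla\mathbf f}_s+\bar{\mathbf w}_s)\Big\|.$$
As a sequence in $k$, the right side has seminorm at most $\sqrt n\,a\,(tD+\nu_a\sqrt{t/n})$. Multiply by $\|H_t\|$, sum over $t$, and use $\sum_t\sqrt t\|H_t\|\le\sqrt{m_0m_1}$. Adding the three bounds and multiplying by $a/\sqrt n$ proves the lemma. ∎

*Proof of Proposition 1 and Theorem 1.* The condition $a\Gamma\le1/4$ gives $am_0\le1/4$, $a^2m_1\le1/16$ and $a^4m_0m_1\le a/64$. By Lemma 2,
$$X\le\frac43\Big(aR+\frac D{16}+\frac{\nu_a}8\sqrt{\frac an}\Big),\qquad\text{so}\qquad4X^2\le\frac{64}3a^2R^2+\frac{D^2}{12}+\frac{a\nu_a^2}{3n}.$$
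Smoothness and Lemma 1 give
$$E_K\le2|\nabla F(\bar{\mathbf x})|_K^2+2X^2\le\frac{4\Delta}{\alpha K}+\frac{2a\nu_a^2}{n}-D^2+4X^2.$$
Combining the two displays proves the bound. The last sentence of Theorem 1 follows because $P_t=P_t(I-J)$ when $Q=I$. ∎

## VI. Convergence analysis: matching lower bounds for GT-DSGD

Here $Q=I$. Let $T$ be the least integer $t\ge1$ with $\|A^t\|\le1/2$. We first show that $\mathcal H$ controls the other network quantities.

**Lemma 3.**

*(a) $T\le4\mathcal H$ and $T\le4\Gamma$.*

*(b) The terms with $t\le2T$ contribute at least one fifth of $\sum_t\|H_t\|_F^2$. The same holds for $\sum_t\|P_t\mathbf v\|^2$, for every $\mathbf v$.*

*(c) $\Gamma\le7\sqrt{T\mathcal H}\le14\mathcal H$.*

*(d) $(T-2)^3/12\le\mathcal P\le3T^3$.*

*Proof.* (a) We may assume $T\ge3$. For $t=T-2$, we have
$$t/2<\|P_t\|\le\sum_{s\le t}\|H_s\|\le\min\{m_0,\sqrt{t\mathcal H}\}.$$
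Thus $T\le2+2m_0\le4\Gamma$. The same estimate with $\mathcal H-1$ in place of $\mathcal H$ is also valid, and gives $T\le2+4(\mathcal H-1)$.

(b) Both $H_t$ and $P_t\mathbf v$ have the form $M_t=A^t(U+tV)$. Every such sequence satisfies
$$M_{t+jT}=jA^{(j-1)T}M_{t+T}-(j-1)A^{jT}M_t.$$
Hence, in the spectral, Frobenius or Euclidean norm,
$$\|M_{t+jT}\|\le j2^{1-j}(\|M_t\|+\|M_{t+T}\|),\qquad1\le t\le T,\quad j\ge2.\tag{5}$$
Square and sum, using $2\sum_{j\ge2}j^24^{1-j}=106/27<4$.

(c) Let $\sigma=\sum_{t\le2T}\|H_t\|\le\sqrt{2T\mathcal H}$. We have $\sum_{j\ge2}j2^{1-j}=3$ and $\sum_{j\ge2}j(j+1)2^{1-j}=14$. So (5) gives $m_0\le4\sigma$ and $m_1\le16T\sigma$. By (a), $\sigma\le\sqrt8\,\mathcal H$, and therefore $m_1\le49T\mathcal H$.

(d) For $jT\le t<(j+1)T$, we have $\|P_t\|\le(j+1)T2^{-j}$. The upper bound follows from $\sum_{j\ge0}(j+1)^24^{-j}<3$. For the lower bound, take a unit vector $\mathbf v$ with $\|A^{T-1}\mathbf v\|>1/2$. Since $\|A\|\le1$, it satisfies $\|P_t\mathbf v\|\ge t/2$ for all $t\le T-2$. ∎

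**Lemma 4.** *For every $\alpha>0$, with $a=\alpha L$,*
$$\mathcal E(\alpha,K)\ge\min\Big\{\frac{L\Delta}2,\frac{\Delta}{4\alpha K}\Big\},\tag{6}$$
$$\mathcal E(\alpha,K)\ge\frac1{(a^{-1}+\Gamma)^2}\Big(\frac{\nu^2(\mathcal H-1)}{10n}+\frac{\zeta^2\mathcal P}{5K}\Big)\quad\text{if }K\ge4T,\tag{7}$$
$$\mathcal E(\alpha,K)\ge\frac{a\nu^2}{5n}\quad\text{if }a\le1\text{ and }K\ge4/a.\tag{8}$$

*Proof.* Let $L'=\min\{L,1/(2\alpha K)\}$. Give every node the function $\frac{L'}2(x-\sqrt{2\Delta/L'})^2$ and exact gradients. All nodes then run gradient descent, so $|F'(x_k^i)|^2=2L'\Delta(1-\alpha L')^{2k}\ge L'\Delta/2$ for $k<K$. This proves (6).

Next choose a unit vector $\mathbf v\perp\mathbf 1$ that attains $\mathcal P$, and put $\mathbf b=\sqrt n\,\zeta\mathbf v$. Take $f_i(x)=\frac L2x^2+b_ix$, with independent additive noise uniform on $\{-\nu,\nu\}$. Then $E_K=L^2|\bar x|_K^2+X^2$. Since $H_t\mathbf 1=\mathbf 0$, identity (4) becomes
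$$\tilde{\mathbf x}_k+a\sum_{t=1}^kH_t\tilde{\mathbf x}_{k-t}=-\alpha\Big[\sum_{t=1}^kH_t\mathbf w_{k-t}+P_k\mathbf b\Big].$$
The left side has seminorm at most $(1+a\Gamma)|\tilde{\mathbf x}|_K$. If $K\ge4T$, at least half of the indices $k<K$ satisfy $k\ge2T$. By Lemma 3(b), the squared seminorm of the bracket is then at least $\nu^2(\mathcal H-1)/10+n\zeta^2\mathcal P/(5K)$. This proves (7).

On the same instance, $\bar x_{k+1}=(1-a)\bar x_k-\alpha\bar w_k$. For $a\le1$ and $k\ge1/a$,
$$L^2\,\mathbb E\bar x_k^2=\frac{a\nu^2}{n}\cdot\frac{1-(1-a)^{2k}}{2-a}\ge\frac{a\nu^2}{2n}(1-e^{-2}).$$
If $K\ge4/a$, this holds for at least half of the indices, which proves (8). ∎

*Proof of Theorem 2.* In part (a), we have $K\ge16\Gamma\ge4T$ and $a^{-1}+\Gamma\le5/(4a)$. So (6)–(8) match all terms of Theorem 1.

For the upper bound in (b), let $K\ge56^2n\mathcal H^2$ and $\alpha=\sqrt{n/K}$. Put $u=\alpha\mathcal H\le1/56$. Lemma 3 gives $\alpha\Gamma\le1/4$ and $\mathcal P\le192\mathcal H^3$. Theorem 1 then yields
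$$\sqrt{nK}\,\mathcal E(\alpha,K)\le7+22u+4224u^3\le8.$$

For the lower bound, let $r>2C$ be an integer with $r^2\ge4T$ and $K:=nr^2\ge K_{\rm tr}(W)$. Some $\alpha$ gives $\mathcal E(\alpha,K)\le C/(nr)$. By (6), $\alpha^{-1}\le4Cr$. Then (7) and Lemma 3(c) imply
$$\frac{(\mathcal H-1)r}{10}+\frac{\mathcal P}{5r}\le C(4Cr+\Gamma)^2\le32C^3r^2+98CT\mathcal H.\tag{9}$$
Set
$$\eta_1=\frac1{2560C^3},\qquad\eta_2=\frac{\eta_1}{3920C},\qquad\eta=\frac{\eta_2^3}{10^6C}.$$
Since $K_{\rm tr}(W)\ge n$, we may assume that $\mathcal H$ exceeds a large constant depending on $C$. Suppose that $K_{\rm tr}(W)\le\eta^2n\mathcal H^2$. Because $T\le4\mathcal H$, both choices of $r$ below are admissible in (9).

First take $r=\lceil\eta_1\mathcal H\rceil\le2\eta_1\mathcal H$. Then (9) gives $r\mathcal H/20\le r\mathcal H/40+98CT\mathcal H$, so $T\ge\eta_2\mathcal H$. By Lemma 3(d), $\mathcal P\ge\eta_2^3\mathcal H^3/96$.

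Now take $r=\lceil\eta\mathcal H\rceil\le2\eta\mathcal H$. The left side of (9) exceeds $1000C\mathcal H^2$, while the right side is at most $393C\mathcal H^2$. This contradiction completes the proof. ∎

## VII. Round complexity: the upper bound

By relaying messages, the nodes can apply in $r$ rounds any matrix whose $(i,j)$ entry vanishes when $\operatorname{dist}(j,i)>r$. By strong connectivity, each node reaches at least $\tau$ nodes within distance $\tau$, counting itself, and is reached by as many. We also have $\tau\lesssim1+\tau/\Lambda$, since $\tau=2$ when $\lambda<1/2$.

**Lemma 5.** *Let $\tau\le n/4$ and $0<\rho\le1/2$. There is a polynomial $\pi$ of degree $O(1+\frac\tau\Lambda\log\frac1\rho)$ with $\pi(1)=1$ and $\|\pi(W)-J\|\le\rho$. Moreover, the graph has diameter $O(1+\frac\tau\Lambda\log\frac{2n}\tau)$.*

*Proof.* If $\beta=1$ or $\lambda<1/2$, take $\pi(z)=z^r$ and use $\log(1/\lambda)\gtrsim\Lambda/\tau$. Otherwise take $\pi(z)=\mathsf T_r(z/\lambda)/\mathsf T_r(1/\lambda)$, where $\mathsf T_r$ is the Chebyshev polynomial. Since $\operatorname{arccosh}(1/\lambda)\ge\sqrt{1-\lambda}$, we get $\|\pi(W)-J\|\le2e^{-r/\tau}$.

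For the diameter, fix nodes $j$ and $i$. Choose a set $S$ of $\tau$ nodes reached from $j$, and a set $S'$ of $\tau$ nodes that reach $i$, both within distance $\tau$. With $\rho=\tau/(2n)$,
$$\mathbf 1_{S'}^\top\pi(W)\mathbf 1_S\ge\tau^2/n-\rho\tau>0.$$
Thus $\operatorname{dist}(j,i)\le2\tau+\deg\pi$. ∎

The next lemma reduces the noise variance by a factor of order $\tau$ in $O(\tau)$ rounds.

**Lemma 6.** *Let $\tau\le n/4$. There is a matrix $Q$ with $JQ=J$, $\|Q\|\le2$ and $\|Q\|_F^2\le8n/\tau$, such that $Q_{ij}=0$ whenever $\operatorname{dist}(j,i)>5\tau$.*

*Proof.* Let $\beta=2$. Choose a maximal set of centers at pairwise distance greater than $2\tau$, and assign each node to a nearest center. Each cell contains the ball of radius $\tau$ about its center, so it has at least $\tau$ nodes. Any two nodes in a cell are within distance $4\tau$. Let $Q$ average over each cell.

Now let $\beta=1$. Write $\mathcal N(S)$ for the set of nodes within distance $5\tau$ from $S$.

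*Step 1. Every set $S$ of size $s>\tau$ has a subset $S_0$ with $|S_0|\le2s/\tau$ and $|\mathcal N(S_0)|\ge s/2$.*

Take a maximal family of node-disjoint out-trees, each having $\tau$ nodes and a root in $S$. If there are at least $\lceil s/\tau\rceil$ trees, let $S_0$ consist of that many roots. Otherwise let $S_0$ consist of all the roots, and let $B_t$ be the set of nodes within distance $\tau+t$ from $S_0$.

Suppose that $|B_t|<s/2$. By maximality, each node of $S\setminus B_t$ reaches fewer than $\tau$ nodes once $B_t$ is deleted. Add these reachable sets one at a time until their union $U$ has at least $s/4$ nodes. Then $|U|\le s/4+\tau\le n/2$, and every edge leaving $U$ ends in $B_t$. These edges have total weight
$$\mathbf 1_U^\top(I-W)\mathbf 1_U\ge(1-\lambda)|U|\Big(1-\frac{|U|}n\Big)\ge\frac{s}{8\tau}.$$
By double stochasticity, the weight leaving $B_t$ equals the weight entering it, and each node receives weight at most one. Hence $|B_{t+1}|\ge|B_t|+s/(8\tau)$. It follows that $|B_{4\tau}|\ge s/2$.

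*Step 2. Construction of $Q$.* Given sets $Z_j$ with $|Z_j|\le\tau/8$, every $S$ satisfies
$$\Big|\bigcup_{j\in S}\big(\mathcal N(\{j\})\setminus Z_j\big)\Big|\ge\frac{|S|}4.$$
For $|S|\le\tau$, a single term of the union suffices. For $|S|>\tau$, the terms with $j\in S_0$ suffice by Step 1. Hall's theorem therefore assigns to each $j$ a target in $\mathcal N(\{j\})\setminus Z_j$, with no target used more than four times.

Repeat this $r=\lceil\tau/8\rceil$ times, taking $Z_j$ to be the earlier targets of $j$. Set $Q_{ij}=1/r$ if $i$ is a target of $j$, and $Q_{ij}=0$ otherwise. The column sums are one and the row sums are at most four, so $\|Q\|\le2$. Finally, $\|Q\|_F^2=n/r$. ∎

*Proof of the upper bound in Theorem 3.* Set
$$B=\tau+\Big\lceil\frac{\nu^2}{n\epsilon^2}\Big\rceil,\qquad\rho=\Big(2+\frac{\nu}{\tau\epsilon}\Big)^{-1},\qquad K=\Big\lceil\frac{L\Delta}{\epsilon^2}\Big\rceil.$$
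If $\tau\le n/4$, take $\hat W=\pi(W)$ and $Q$ from Lemmas 5 and 6. Otherwise take $\hat W=J$ and $Q=I$; applying $J$ then costs fewer than $4\tau$ rounds. The algorithm has three stages.

1. Node $i$ averages $B$ stochastic gradients at $\mathbf 0$ to obtain $\hat{\mathbf g}_i$. The nodes compute the exact mean $\hat{\mathbf g}$ by relaying. Node $i$ then replaces $f_i$ by $f_i-\langle\hat{\mathbf g}_i-\hat{\mathbf g},\cdot\rangle$. This preserves $F$, $L$ and the variances.
2. The nodes run $K$ iterations of the method in Proposition 1, with matrices $\hat W$ and $Q$, fresh minibatches of size $B$, and $\alpha=1/(4L\Gamma)$.
3. Node $i$ outputs $\mathbf x_k^i$ for a uniformly random $k<K$.

Form $P_t$ and $H_t$ from $\hat W$. In both cases, since $\|P_t\|\le t\rho^{t+1}$ and $\rho\le1/2$, the constant $\Gamma$ of Proposition 1 is $O(1)$, and
$$\sum_t\|P_tQ\|^2\lesssim1,\qquad\sum_t\big(\|H_tQ\|_F^2+\|P_tQ\|_F^2\big)\lesssim\frac{\rho^2n}\tau.$$
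After stage 1, the stacked initial gradient is $\mathbf 1\otimes\nabla F(\mathbf 0)-(I-J)\hat{\mathbf w}$. Here $\hat{\mathbf w}$ has independent centered blocks of variance at most $\nu^2/B$, and $\|\nabla F(\mathbf 0)\|^2\le2L\Delta$.

Apply Proposition 1 conditionally on stage 1 and take expectations. This gives
$$E_K\lesssim\frac{L\Delta}{K}+\frac{\nu^2}{nB}+\frac{\rho^2\nu^2}{\tau B}\lesssim\epsilon^2.$$
Stage 1 costs $B$ rounds plus the diameter. Each iteration costs $O(B+\frac\tau\Lambda\log\frac1\rho)$ rounds. Replacing $\epsilon$ by a small constant multiple of itself proves the upper bound. ∎

**Remark 4 (Gossip alone).** Suppose that $\tau\le n/4$ and $\zeta^2\lesssim L\Delta$. One may omit stage 1, take $Q=I$, and use $\rho=(2+\nu/(\sqrt\tau\epsilon))^{-1}$. The noise term above becomes $\rho^2\nu^2/B\le\epsilon^2$, and the initialization contributes $O(\zeta^2/K)$. This version communicates only by multiplying by $W$. It meets the bound of Theorem 3 whenever $\nu/\epsilon\ge\tau^2$.

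## VIII. Round complexity: the lower bound

### A. A network with slowly growing neighborhoods

We use the Margulis–Gabber–Galil expanders [16, Theorem 8.2]. For each $b\ge1$, there is an 8-regular multigraph on $b^2$ vertices whose nontrivial adjacency eigenvalues are at most $5\sqrt2$. Regard it as having $8b^2$ arcs. If $\hat z$ is the mean of a vector $(z_u)$, the eigenvalue bound gives
$$\sum_u(z_u-\hat z)^2\le\sum_{\text{arcs }(u,v)}(z_u-z_v)^2.\tag{10}$$

**Lemma 7.** *Let $\ell\ge1$ be an integer, let $n\ge9\ell$, and let $\beta\in\{1,2\}$. There is a nonnegative doubly stochastic $n\times n$ matrix $W_0$, symmetric if $\beta=2$, with the following properties.*

*(a) $\|W_0-J\|\le\exp(-c_1/\ell^\beta)$ for a universal $c_1>0$.*

*(b) Every in-ball and every out-ball of radius $t$ has at most $162\ell\cdot9^{t/\ell}$ nodes.*

*(c) If $\ell\ge4$, there are sets $S_1,S_2$, each of size at least $n/36$, with $\operatorname{dist}(S_1,S_2)\ge\ell/4$.*

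*Proof.* Let $b=\lfloor\sqrt{n/(9\ell)}\rfloor$, so that $9\ell b^2\le n\le36\ell b^2$. Call the vertices of the expander *hubs*. Replace each arc $e=(u,v)$ by a path
$$u\to e_1\to\dots\to e_{\ell_e}\to v$$
with unit weights. Choose $\ell\le\ell_e\le5\ell$ so that there are $n$ nodes in total.

If $\beta=2$, add the reverse of every edge. If $\beta=1$, add each cycle $u\to e_1\to\dots\to e_r\to u$, with weight $1/\ell$ for $r<\ell_e$ and weight $1$ for $r=\ell_e$. Weights on a common edge are summed.

At each node, the incoming and outgoing weights agree and are at most 56. Let $\mathcal L$ be the weighted Laplacian and set $W_0=I-\mathcal L/112$.

(a) Let $\mathcal D=2\mathbf z^\top\mathcal L\mathbf z$, which is the weighted sum of squared differences of $\mathbf z$ along the edges. Since $2W_0-I$ is doubly stochastic, it has norm at most one. Hence
$$\|W_0\mathbf z\|^2\le\mathbf z^\top W_0\mathbf z=\|\mathbf z\|^2-\mathcal D/224.$$
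Let $\mathcal D_e$ be the contribution of the edges that replace $e=(u,v)$. Then
$$\sum_r(z_{e_r}-z_u)^2\le25\ell^\beta\mathcal D_e,\qquad(z_u-z_v)^2\le6\ell^{\beta-1}\mathcal D_e.$$
For $\beta=2$, both bounds follow from Cauchy–Schwarz along the path. For $\beta=1$, the first uses the edges $e_r\to u$, and the second uses the unit edges from $e_{\ell_e}$ to $u$ and to $v$.

Let $\mathbf z\perp\mathbf 1$, and let $\hat z$ be its mean over the hubs. By (10),
$$\|\mathbf z\|^2\le\|\mathbf z-\hat z\mathbf 1\|^2\le50\ell^\beta\mathcal D+81\ell\sum_{\text{hubs }u}(z_u-\hat z)^2\le536\ell^\beta\mathcal D.$$
This proves (a).

(b) Moving between distinct hubs takes more than $\ell$ steps. So a walk of length $t$ changes hub at most $t/\ell$ times, each time to a neighbor in the expander. Fix one endpoint of the walk. The other endpoint then lies on a path incident to one of at most $2\cdot9^{t/\ell}$ hubs. Each hub accounts for at most $1+80\ell$ nodes.

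(c) Take $S_1=\{e_r:r\le\ell/4\}$ and $S_2=\{e_r:\ell/2<r\le3\ell/4\}$, over all arcs $e$. Each set has at least $8b^2\lfloor\ell/4\rfloor\ge n/36$ nodes. Reaching $S_2$ takes at least $\ell/4$ steps from any hub, and also from $S_1$ within a single path. ∎

### B. A hard instance for randomized algorithms

Write $\mathbf z=(\mathbf z_1,\dots,\mathbf z_N)\in(\mathbb R^d)^N$, and let $\mathbf u_1,\dots,\mathbf u_N$ be standard basis vectors of $\mathbb R^d$. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Define
$$\omega(\mathbf y)=\sqrt{1+\|\mathbf y\|^2}-1,\qquad\phi_j(\mathbf z)=\chi(\|\mathbf z_{j-1}-\mathbf u_{j-1}\|)\,\big[\omega(\mathbf z_j-\mathbf u_j)-\omega(\mathbf z_j)-1\big].$$
The first factor is read as $1$ for $j=1$, and terms with index $N+1$ are zero. Given weights $\theta_{ij}\in[0,36]$ with $\frac1n\sum_i\theta_{ij}=1$, put
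$$\Phi_i(\mathbf z)=\sum_{j=1}^N\omega(\mathbf z_j)+\sum_{j=1}^N\theta_{ij}\phi_j(\mathbf z),\qquad\Phi=\frac1n\sum_i\Phi_i.$$

*Regularity.* The function $\omega$ is 1-Lipschitz and 1-smooth, so the bracket in $\phi_j$ lies in $[-2,0]$. Hence $\Phi(\mathbf 0)-\inf\Phi\le2N$. The gradient and Hessian of each $\phi_j$ are bounded by a universal constant $G$. Terms of equal parity involve disjoint blocks, so each $\Phi_i$ is $L_0$-smooth with $L_0=1+72G$.

*Large gradient.* We claim that
$$\|\mathbf z_N-\mathbf u_N\|>1/4\quad\Longrightarrow\quad\|\nabla\Phi(\mathbf z)\|^2\ge1/17.\tag{11}$$
Let $j$ be the first index with $\|\mathbf z_j-\mathbf u_j\|>1/4$. Then $\nabla_{\mathbf z_j}\Phi=\nabla\omega(\mathbf z_j-\mathbf u_j)+\nabla_{\mathbf z_j}\phi_{j+1}$. Both summands are nonnegative multiples of $\mathbf z_j-\mathbf u_j$, because $\chi'$ and the bracket are nonpositive. The first summand has squared norm at least $1/17$, which proves (11).

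*Oracle.* Let $\kappa(\mathbf z)$ be the largest $j$ with $\|\mathbf z_j-\mathbf u_j\|<1/2$, or $0$ if there is none. Then $\nabla\phi_j(\mathbf z)=\mathbf 0$ for $j>\kappa+1$. With $\xi\sim\text{Bernoulli}(q)$, node $i$ receives
$$\nabla\sum_j\omega(\mathbf z_j)+\sum_{j\le\kappa}\theta_{ij}\nabla\phi_j(\mathbf z)+\frac\xi q\,\theta_{i,\kappa+1}\nabla\phi_{\kappa+1}(\mathbf z).\tag{12}$$
This is unbiased, with variance at most $\max_j\theta_{ij}^2\,G^2(1/q-1)$.

*Scaling.* Set
$$f_i(\mathbf x)=\frac{81\epsilon^2L_0}{L}\,\Phi_i\Big(\frac{L\mathbf x}{9\epsilon L_0}\Big),\qquad N=\Big\lfloor\frac{L\Delta}{162L_0\epsilon^2}\Big\rfloor,$$
and multiply (12) by $9\epsilon$. Choose $c_0$ so that $N\ge2$. The instance belongs to $\mathcal C(L,\Delta,\nu,\infty)$ in each of two cases:

- **Noisy case:** $\theta_{ij}\equiv1$ and $1/q=1+\nu^2/(9G\epsilon)^2$.
- **Exact case:** the weights $\theta_{ij}$ are arbitrary and $q=1$.

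Let $\xi_{i,t}$ be the sample of node $i$ in round $t$. A *chain to node $i$* is a sequence $(i_1,t_1),\dots,(i_N,t_N)$ with $1\le t_1<\dots<t_N\le K$ such that, for all $j\le N$,
$$\xi_{i_j,t_j}=1,\qquad\theta_{i_j,j}>0,\qquad\operatorname{dist}(i_j,i_{j+1})\le t_{j+1}-t_j,$$
where $(i_{N+1},t_{N+1})=(i,K+1)$.

**Lemma 8.** *Suppose that a $K$-round algorithm guarantees (3). Then, in either case above, there is a node $i$ such that a chain to $i$ exists with probability greater than $1/2$.*

*Proof.* Take $d=4nN(K+1)$, and draw the $\mathbf u_j$ independently and uniformly from the standard basis.

Give each node a *level*, initially zero. In round $t$, a node $i$ of level $l<N$ moves to level $l+1$ if $\xi_{i,t}\theta_{i,l+1}>0$. Each node then takes the maximum of its own level and the levels of its in-neighbors. The levels depend only on the samples. Tracing each level back to the call that created it shows that node $i$ can finish at level $N$ only if there is a chain to $i$.

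Consider a modified run in which a node of level $l$ receives (12) with $\kappa$ computed from the indices $j\le l$ only. Condition on the samples and the seed. By induction over the rounds, the history of a node of level $l$ in this run is a function of $\mathbf u_1,\dots,\mathbf u_l$. Indeed, its oracle answer involves $\mathbf u_{l+1}$ only when its level increases.

A ball of radius $1/2$ contains at most one basis vector. So, for each $j>l$, the next query or output $\mathbf z$ of this node satisfies $\|\mathbf z_j-\mathbf u_j\|<1/2$ with probability at most $1/d$. By a union bound, with probability at least $3/4$ this happens for no node, round or index.

On that event the modified and true runs coincide, and (11) applies to every node that finishes below level $N$. If the lemma were false, every node would satisfy
$$\mathbb E\|\nabla F(\hat{\mathbf x}_i)\|^2\ge\frac{81\epsilon^2}{17}\Big(\frac12-\frac14\Big)>\epsilon^2.$$
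Some fixed choice of the $\mathbf u_j$ would then violate (3). ∎

### C. Counting chains

*Proof of the lower bound in Theorem 3.* Suppose that a $K$-round algorithm guarantees (3) on a graph whose in-balls of radius $t$ have at most $V(t)$ nodes. The gaps $t_{j+1}-t_j$ of a chain are positive and sum to at most $K$. Count chains backwards from $(i,K+1)$. By Lemma 8, for every $\vartheta>0$,
$$\frac12<e^{\vartheta K}\Big(q\sum_{t\ge1}V(t)e^{-\vartheta t}\Big)^N.\tag{13}$$

*Centralized terms.* The existence of a chain forces $K\ge N$. In the noisy case, (13) with $V\equiv n$ and $\vartheta=e^2qn$ gives $K\ge N/(e^2qn)$. Thus the centralized terms are necessary on every graph. For $n<9$ they dominate the network terms, so assume $n\ge9$.

Put $\ell=\max\{1,\lfloor\tau/9\rfloor\}\asymp\tau$, and consider the graph of $W_0$ from Lemma 7. We prove three bounds on this graph.

*First bound.* We claim that
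$$K\gtrsim N\ell.\tag{14}$$
For $\ell<4$, this follows from $K\ge N$. Otherwise use the exact case. For odd $j$, let $\theta_{ij}=n/|S_1|$ on $S_1$ and zero elsewhere. For even $j$, use $S_2$ in the same way. A chain must then pass from $S_1$ to $S_2$ at least $\lfloor N/2\rfloor$ times, which gives (14).

*Second bound.* Use the noisy case and $\vartheta=4/\ell$. By Lemma 7(b), the sum in (13) is at most $162\ell^2$. Hence, for $\nu>0$,
$$K\ge\frac{N\ell}4\log\frac1{324q\ell^2}\ge\frac{N\ell}2\log\frac{\nu}{162G\tau\epsilon}.\tag{15}$$

*Third bound.* Use exact gradients of $f_1(x)=\frac L2x^2\pm n\sqrt{2L\Delta}\,x$ and of $f_i(x)=\frac L2x^2$ for $i\ne1$. Both instances are in the class, and $F'(x)=Lx\pm\sqrt{2L\Delta}$.

A node at distance greater than $K$ from node 1 has the same output for both signs. Its squared gradient, averaged over the signs, is at least $2L\Delta$. Since $\epsilon^2\le L\Delta$, at least $n/2$ nodes must lie within distance $K$ from node 1. By Lemma 7(b),
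$$K\ge\frac{\ell}{\log9}\log\frac{n}{324\ell}.\tag{16}$$

Bound (14) absorbs the constants inside the logarithms of (15) and (16). On the graph of $W_0$, we therefore have
$$K\gtrsim\tau\Big[N\log\Big(2+\frac{\nu}{\tau\epsilon}\Big)+\log\frac{2n}{\tau}\Big].\tag{17}$$

It remains to meet the prescribed $\lambda$. Let $s=\lceil4\Lambda/c_1\rceil$ and $W=W_0^s$. We have $\ell^\beta\le4/(1-\lambda)$ and $\log(1/\lambda)\le(1-\lambda)\Lambda$. So Lemma 7(a) gives $\|W-J\|\le\lambda$, and $W$ belongs to the class.

One round over $W$ can be simulated by $s$ rounds over $W_0$. Dividing (17) by $s\asymp\Lambda$ gives the network terms. ∎

*Proof of Corollary 1.* Put $B=1/(n\epsilon^2)$ and $D_*=\tau\log(2n/\tau)$. By Theorem 3,
$$\epsilon^2K^*(\epsilon)\asymp B+\tau\log\big(2+\sqrt{nB}/\tau\big)+\epsilon^2D_*.$$
The middle term is at most $\tau\log(2+n/\tau+B/\tau)\lesssim D_*+B$. So the right side is $O(B)$ when $B=\Omega(D_*)$.

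Conversely, suppose that the middle term is $O(B)$. Then $B=\Omega(\tau)$, and substituting this inside the logarithm gives $B=\Omega(D_*)$. The claim follows from $1/(n\epsilon^4)=nB^2$. ∎

## IX. Conclusion

The transient time of GT-DSGD is $\Theta(n\mathcal H^2)$ for every weight matrix in Assumption 2. This statement concerns constant step-sizes and the stationarity measure of [1], which is evaluated at the local iterates. For unrestricted algorithms, Theorem 3 gives the worst-case round complexity over directed and undirected networks up to universal constants. The algorithm that attains it in all regimes uses knowledge of the graph and relayed messages. We have not determined the complexity under bandwidth limits, or under the Polyak–Łojasiewicz condition also studied in [1].
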